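\documentclass[pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\newcommand{\E}{\mathsf{E}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\title{\bf ON THE STATIC DIELECTRIC PERMITTIVITY OF DILUTE IONS IN A POLAR SOLVENT AT LONG WAVELENGTHS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $\varepsilon(q,0)\simeq\varepsilon_0+\kappa^2/q^2$ is proved for a classical, charge-symmetric lattice mixture of ions and dipoles in three dimensions, with no assumption on the polarization operator. The relative error vanishes as the wave vector and the ion activity tend to zero, in either order or together. One estimate therefore covers the dielectric region, the metallic region and the crossover between them. Here $\varepsilon_0$ is the dielectric constant of the interacting solvent, and $\kappa^2$ is given by the ionic strength. The proof requires a convex dipole action, a condition which allows arbitrarily large $\varepsilon_0$. For arbitrary activity of the dipoles, bounds of the same form are found, and they fix $\kappa^2$ asymptotically.\\

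PACS number(s): 52.25.Mq, 05.20.Jj, 61.20.Qg, 77.22.Ch
\end{abstract}

\maketitle

\section{Dielectric function of an ion-dipole system: from the pure solvent to the electrolyte}

We study the static permittivity of a Coulomb system which contains both free and bound charges. As usual, $1/\varepsilon(q,0)$ is the ratio of the total potential $U^{tot}$ to a weak external potential $U^{ext}$. As a common description of the metallic and dielectric states, Bobrov and Trigger [1] proposed
\begin{equation}
\varepsilon(q,0)=\varepsilon_0+\frac{\kappa^2}{q^2},\qquad
\frac{U^{tot}(r)}{U^{ext}(r)}=\frac{e^{-r/R_{scr}}}{\varepsilon_0},\qquad
R_{scr}=\frac{\sqrt{\varepsilon_0}}{\kappa}, \label{BT}
\end{equation}
where the second formula refers to a point charge. They assumed a Taylor expansion of the polarization operator at $q=0$, and evaluated $\varepsilon_0$ for the ideal electron gas. Such an expansion does not give its own range of validity. This matters because dielectric behaviour is seen only at $q\gg\kappa$, while the Taylor coefficients refer to $q\to0$ at fixed $\kappa$.

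For ion-dipole mixtures, Eq.~(\ref{BT}) has been obtained from integral equations [2] and from mean-field and one-loop theory [3]. Related formulas have been derived diagrammatically for hydrogen [4] and rigorously within the reduced Hartree--Fock approximation [5]. Rigorous results for interacting Gibbs states treat the two terms separately (see the review [6]). Debye screening and the Debye--H\"uckel limit are proved for ions in a structureless medium [7,8]. Dipoles alone do not screen [9], and they have a dielectric constant when their activity is small or their action is convex [10,11]. We know of no earlier proof of (\ref{BT}) in which both terms come from one interacting system. We give such a proof below.

The particles live in a finite set $\Lambda\subset\mathbb Z^3$ with grounded walls. There are finitely many sorts of ions, with charges $\pm e_a\neq0$ and activity $zw_a$ for each sign, where $w_a>0$. The solvent consists of finitely many sorts of dipoles. A dipole carries the charges $\pm p_s$ at the two ends of a bond which meets $\Lambda$, and has activity $\zeta_s\ge0$ for each orientation. Multiple occupation is allowed. The factor $(4\pi/T)^{1/2}$ is absorbed in the charges. A configuration with charge density $\rho$ then has the Boltzmann factor $\exp[-(\rho,v_\Lambda\rho)/2]$, where $v_\Lambda$ is the inverse of the Dirichlet operator $-\Delta$. As $\Lambda$ grows, $v_\Lambda$ increases to $v(x)=1/(4\pi|x|)+O(|x|^{-2})$. The grand canonical average is denoted by $\mathsf E$.

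The sine-Gordon transformation [6] leads to a real field $\varphi$, equal to zero outside $\Lambda$, with the positive weight $e^{-S}$,
\begin{equation}
S=\sum_{x,i}V(\nabla_i\varphi_x)-2z\sum_{a}w_a\sum_{x\in\Lambda}\cos e_a\varphi_x,\qquad
V(t)=\frac{t^2}{2}-2\sum_s\zeta_s\cos p_st . \label{S}
\end{equation}
Here $\nabla_i\varphi_x=\varphi_{x+\hat\imath}-\varphi_x$. Field averages are written as $\la\cdot\ra$ and covariances as $\la\cdot\,;\cdot\ra$. Test functions are real and finitely supported, $\varphi(f)=\sum_xf_x\varphi_x$, and $\|f\|$ is the $\ell^2$ norm. The two averages are connected by
\begin{equation}
c(\sigma)\equiv\la e^{i\varphi(\sigma)}\ra=e^{-(\sigma,v_\Lambda\sigma)/2}\,\E e^{-(\sigma,v_\Lambda\rho)} . \label{SG}
\end{equation}
The Jensen inequality, and the continuation of (\ref{SG}) to imaginary $\sigma$, give
\begin{equation}
e^{-(\sigma,v\sigma)/2}\le c(\sigma)\le1,\qquad \la e^{\varphi(f)}\ra\le e^{(f,vf)/2}. \label{apriori}
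\end{equation}

The second derivative of (\ref{SG}) shows that $G_{xy}=\la\varphi_x\varphi_y\ra$ equals $v_\Lambda(x,y)-\E(v_\Lambda\rho)_x(v_\Lambda\rho)_y$. This is the total potential created, in linear response, by a unit external charge. The limit $\Lambda\to\mathbb Z^3$ exists and is translation invariant (Sec.~II). Since $0\le G\le v$ as quadratic forms, $G$ has a Fourier transform $\hat G$, defined for almost all $q$, and
\begin{equation}
\frac1{\varepsilon(q,0)}=Q^2\hat G(q)\le1,\qquad Q^2=2\sum_i(1-\cos q_i). \label{eps}
\end{equation}
All statements about $q$ hold almost everywhere. The value of $\varepsilon(q,0)$ in the pure solvent, $z=0$, is denoted by $\varepsilon_{sol}(q)$. The density $n_a$ of ions of one sign determines $\kappa$:
\begin{equation}
n_a=zw_ac_a(z),\qquad c_a(z)=\la\cos e_a\varphi_0\ra,\qquad \kappa^2=2\sum_ae_a^2n_a . \label{kappa}
\end{equation}
In ordinary units $\kappa^2=(4\pi/T)\sum e^2n$, with the sum over all ions. Constants $C$ depend only on $e_a,w_a,p_s,\zeta_s$.

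{\it The first result} holds for arbitrary temperature and arbitrary activities of the dipoles. For $0<z\le1/2$ and all $q$,
\begin{equation}
\left(1-C\sqrt{\eta(z)}\right)\left[\varepsilon_{sol}(q)+\frac{\kappa^2}{Q^2}\right]\le\varepsilon(q,0)\le\bar\varepsilon+\frac{\kappa^2}{Q^2}, \label{R1}
\end{equation}
where $\bar\varepsilon=1+2\sum_s\zeta_sp_s^2$ and
\begin{equation}
\eta(z)=\sum_a[c_a(z)-c_a(0)]+z\ln\frac1z\ \longrightarrow\ 0\qquad(z\to0). \label{eta}
\end{equation}
The upper bound is of a familiar type [9,12]. The new part is the lower bound. Together they show that all limit points of $q^2\varepsilon(q,0)$ at $q\to0$ equal $\kappa^2[1+O(\sqrt\eta)]$, however dense the solvent is.

{\it The second result} requires the dipole action to be convex,
\begin{equation}
V''(t)\ge\lambda>0\quad\mbox{for all }t. \label{convex}
\end{equation}
A sufficient condition is $2\sum_s\zeta_sp_s^2<1$. There is no restriction on the ionic charges. Let $\varepsilon_0$ be the constant of the pure solvent defined by Eq.~(\ref{e0}) below. Then for every $\delta>0$ there are $q_0,z_0>0$ such that
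\begin{equation}
\left|\frac{\varepsilon(q,0)}{\varepsilon_0+\kappa^2/q^2}-1\right|\le\delta\qquad\mbox{for all }\ 0<|q|\le q_0,\quad 0\le z\le z_0 . \label{R2}
\end{equation}
The ratio $q/\kappa$ is arbitrary here. By (\ref{eps}) we have $\varepsilon_0\ge1$. The polarizability $(\varepsilon_0-1)/4\pi$ is thus nonnegative, in contrast with the ideal electron gas of [1].

Let us apply (\ref{R2}) to a point charge. For every smooth function $f$ of compact support in $\mathbb R^3$,
\begin{equation}
\lim_{z\to0}\frac1{R_{scr}^{2}}\sum_xf(x/R_{scr})\,G_{0x}=\int f(y)\,\frac{e^{-|y|}}{4\pi\varepsilon_0|y|}\,d^3y . \label{Yuk}
\end{equation}
To see this, pass to the Fourier representation and put $q=k/R_{scr}$. By (\ref{R2}), $R_{scr}^{-2}\hat G$ tends to $1/[\varepsilon_0(k^2+1)]$, and by (\ref{eps}) it is at most $C/k^2$. The rescaled transform of $f$ is $O((1+|k|)^{-4})$ uniformly in $z$, so dominated convergence applies. This proves the second formula in (\ref{BT}) on the scale $R_{scr}$.

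The scope of these results should be stated. Quantum particles, hard cores and mixtures without charge symmetry are not treated. The error in (\ref{R2}) is relative, so it does not determine the $q^0$ Taylor coefficient at fixed $z$, and we give no rate for it. Eq.~(\ref{Yuk}) makes no claim about $r/R_{scr}\to\infty$ at fixed $z$.

\section{Contribution of the free ions for arbitrary activity of the solvent}

The ionic term in (\ref{S}) is not convex, and it is not a small perturbation at $q\lesssim\kappa$. We switch it on gradually and bound the derivative of $1/\hat G$ with respect to $z$.

{\it Correlation inequalities.} Following [13], take two independent copies $\varphi,\varphi'$ and put $\theta=(\varphi+\varphi')/2$, $\theta'=(\varphi-\varphi')/2$. The Gaussian part of the weight splits into equal factors for $\theta$ and $\theta'$. Each cosine contributes $\cos\varphi(\sigma)+\cos\varphi'(\sigma)=2\cos\theta(\sigma)\cos\theta'(\sigma)$, with a nonnegative coefficient. Expansion of the exponential therefore shows that
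\[
\mathcal B(F,F')=\la F(\theta)F'(\theta')\ra
\]
is a symmetric nonnegative bilinear form. This remains true if a nonnegative quadratic form is added to $S$. With $F=\sin\theta(\sigma)\sin\theta(\sigma')$ we find
\begin{equation}
\la\cos\varphi(\sigma);\cos\varphi(\sigma')\ra=2\mathcal B(F,F)\ge0 . \label{Gin}
\end{equation}
With $F=\theta(f)\sin\theta(\sigma)$ and $F'=\cos\theta(\sigma)$ we find
\[
4\mathcal B(F,F)=-\la\varphi(f)^2;\cos\varphi(\sigma)\ra,\qquad
2\mathcal B(F,F')=\la\varphi(f)\sin\varphi(\sigma)\ra,\qquad
\mathcal B(F',F')=c(\sigma).
\]
The Cauchy--Schwarz inequality for $\mathcal B$ gives
\begin{equation}
-\la\varphi(f)^2;\cos\varphi(\sigma)\ra\ge\frac{\la\varphi(f)\sin\varphi(\sigma)\ra^2}{c(\sigma)} . \label{RSD}
\end{equation}
This is an infinitesimal form of the inequality of Regev and Stephens-Davidowitz for Gaussians on lattices [14], and the Cauchy--Schwarz step is taken from their work.

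By (\ref{Gin}), $c(\sigma)$ increases with $z$. By (\ref{RSD}), it also increases when a term $t\varphi_x^2$ is added to $S$. Letting $t\to\infty$, we see that $c(\sigma)$ decreases as $\Lambda$ grows. In view of (\ref{apriori}), the states converge together with their moments. The limit does not depend on the sequence $\Lambda$, so it has all the symmetries of the lattice. Moreover, the limiting $c(\sigma)$ is an infimum of continuous increasing functions of $z$, and hence is continuous from the right. Thus the state converges weakly to that of the pure solvent as $z\to0$, which proves (\ref{eta}).

Let us put
\begin{equation}
\Sigma_a(z)=\sum_x\la\cos e_a\varphi_0;\cos e_a\varphi_x\ra,\qquad \nu(z)=\sum_a\Sigma_a(z)+\ln\frac1z .
\end{equation}
In finite volume, $\partial c_a/\partial z$ is a sum of the nonnegative terms (\ref{Gin}), and $2w_a\Sigma_a$ is a part of this sum. Fatou's lemma gives $2w_a\int_0^z\Sigma_a\,dz'\le c_a(z)-c_a(0)$ in infinite volume. Hence
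\begin{equation}
\int_0^z\nu(z')\,dz'\le C\eta(z). \label{intnu}
\end{equation}
This will replace any assumption on the decay of correlations.

{\it Linearization of the sine.} Fix a sort $a$ and write $R_x=\sin e_a\varphi_x-c_ae_a\varphi_x$. The main estimate is that, in infinite volume and for every test function $h$,
\begin{equation}
\la R(h)^2\ra\le C\nu(z)\|h\|^2 . \label{key}
\end{equation}
To prove it we return to finite $\Lambda$ and set
\[
\phi=e_a\varphi,\quad \psi=e_av_\Lambda\rho,\quad u=e_a^2v_\Lambda,\quad c_x=\la\cos\phi_x\ra,\quad b_x=e^{-u_{xx}/2}\sinh\psi_x ,
\]
\[
R_x=\sin\phi_x-c_x\phi_x,\quad Y_x=b_x-c_x\psi_x,\quad
K^c_{xy}=\la\cos\phi_x;\cos\phi_y\ra,\quad K^s_{xy}=\la\sin\phi_x\sin\phi_y\ra .
\]
Eq.~(\ref{SG}) for two point charges, and its derivatives with respect to these charges, give
\begin{gather*}
\E b_xb_y=(c_xc_y+K^c_{xy})\sinh u_{xy}-K^s_{xy}\cosh u_{xy},\\
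\E b_x\psi_y=c_xu_{xy}-\la\phi_y\sin\phi_x\ra,\qquad \E\psi_x\psi_y=u_{xy}-\la\phi_x\phi_y\ra .
\end{gather*}
Combining them, we obtain the exact relation
\begin{equation}
\la R_xR_y\ra+\E Y_xY_y+K^s_{xy}(\cosh u_{xy}-1)=K^c_{xy}\sinh u_{xy}+c_xc_y(\sinh u_{xy}-u_{xy}). \label{exact}
\end{equation}
Each term on the left is a nonnegative definite kernel, the third by the Schur product theorem. On the right, the first term is controlled by $\Sigma_a$. The second decays only as $|x-y|^{-3}$, which would give a divergence $\ln(1/q)$. We cancel this tail by a lower bound on $\E YY$.

Let $\bar z=zw_a$, and let $N_y$ be the number of ions of charge $+e_a$ at $y$. For a list of sites $A=(y_1,\dots,y_k)$, identified with $\sum_i\delta_{y_i}$, define
\begin{equation}
J_A=\bar z^{-k}(N)_A\exp\left[(A,\psi)-\tfrac12(A,uA)\right].
\end{equation}
Here $(N)_A$ is the number of ways to choose distinct ions of this charge at the listed sites. The exponential removes the chosen ions from the Boltzmann factor. Therefore, for any function $F$ of the configuration,
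\begin{equation}
\E J_AF=\E F(\mbox{configuration with ions added at }A). \label{ins}
\end{equation}
Such inverse-intensity weights are known in the statistics of point processes [15].

Apply (\ref{ins}) to $F=J_{A'}$. Each entry of $A'$ is assigned either to an added ion or to an old one. The assignments of the first kind form a partial matching $\mathfrak m$ between entries of $A$ and $A'$ located at equal sites. Call the matched sublist $A_{\mathfrak m}$. A second application of (\ref{ins}), to the unmatched part of $A'$, leaves the average of $\exp[(A_{\mathfrak m},\psi)-\frac12(A_{\mathfrak m},uA_{\mathfrak m})]$. By (\ref{SG}) we arrive at
\begin{equation}
\E J_AJ_{A'}=e^{(A,uA')}\sum_{\mathfrak m}\bar z^{-|\mathfrak m|}\,c(e_aA_{\mathfrak m}). \label{JJ}
\end{equation}

Now take $r=\lceil\bar z^{-1/2}\rceil$ and form the third difference
\begin{equation}
I_x=\overline{\sum_{P\subset\{1,2,3\}}(-1)^{3-|P|}J_{(y_i)_{i\in P}}}\ .
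\end{equation}
The bar is the average over independent points $y_1,y_2,y_3$, uniform in the cube $x+[-r,r]^3$. Let $L(x)$ and $L'(x)$ be the infinite-volume limits of $\E Y_xI_0$ and $\E I_xI_0$. In that limit $u$ becomes $u(x)=e_a^2v(x)$. We claim that
\begin{equation}
\begin{array}{lll}
|L(x)|+|L'(x)|\le Cr^{-3}, & & |x|_\infty\le4r,\\[3pt]
L(x)=c_au(x)^3+O(r|x|^{-4}),\quad & L'(x)=6u(x)^3+O(r|x|^{-4}),\quad & |x|_\infty>4r .
\end{array}\label{LL}
\end{equation}

By (\ref{ins}) and charge symmetry, $\E Y_xJ_A=c_x[\sinh(uA)_x-(uA)_x]$. The third difference of this expression is
\[
L=\frac{c_a}2\left(m_+^3-m_-^3\right),\qquad m_\pm(x)=\overline{e^{\pm u(x-y)}-1},
\]
with $y$ uniform in $[-r,r]^3$. We have $|m_\pm|\le C/r$ everywhere, and $m_\pm=\pm u(x)+O(r|x|^{-2})$ for $|x|_\infty>4r$. This proves the claims for $L$.

For $L'$, write $e^{(A,uA')}=\prod_{ij}(1+m_{ij})$ in (\ref{JJ}), where $m_{ij}=e^{u(y_i-y'_j)}-1$. Expand the product into bipartite graphs $\mathfrak g$ on $3+3$ vertices. The alternating sums retain exactly those pairs $(\mathfrak m,\mathfrak g)$ which together cover all six vertices, each with the coefficient $+1$.

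Such a pair has a spanning forest which contains $\mathfrak m$ and has at least three edges. Bound $c(e_aA_{\mathfrak m})$ and the remaining edges by constants, and average over the leaves in turn. An edge of $\mathfrak g$ gives at most $C/r$. An edge of $\mathfrak m$ gives at most $\bar z^{-1}(2r+1)^{-3}\le1/r$. Hence $|L'|\le Cr^{-3}$.

For $|x|_\infty>4r$ the two cubes are disjoint, so $\mathfrak m$ is empty, and $m_{ij}=u(x)+O(r|x|^{-2})$. Six graphs have three edges and all the others have more. This completes the proof of (\ref{LL}).

We now insert the inequality $\E[Y(h)-c_aI(h)/6]^2\ge0$ in (\ref{exact}), drop the third term on the left, and let $\Lambda\to\mathbb Z^3$. The result is
\begin{equation}
\la R(h)^2\ra\le\sum_{x,y}h_xh_yM(x-y),\qquad
M=K^c\sinh u+c_a^2(\sinh u-u)-\frac{c_a}3L+\frac{c_a^2}{36}L' .
\end{equation}
For $|x|_\infty>4r$ the terms $c_a^2u^3$ cancel, since $\frac16-\frac13+\frac16=0$. The remainder $O(r|x|^{-4})$ has a sum bounded independently of $r$. The region $|x|_\infty\le4r$ contributes at most $C\ln2r$ to the last three terms. Since $K^c\ge0$, we find $\sum_x|M(x)|\le C(\Sigma_a+\ln2r)$, and (\ref{key}) follows.

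{\it Integration over the activity.} Let $\|f\|=1$ and $\mathcal G(z)=(f,Gf)$. This function is positive by the upper bound in (\ref{R1}), which is proved independently below. Differentiate $\mathcal G$ in finite volume, use (\ref{RSD}), and pass to the limit by Fatou's lemma. For $z_1<z_2$ we get
\begin{equation}
\mathcal G(z_1)-\mathcal G(z_2)\ge\int_{z_1}^{z_2}\sum_a\frac{2w_a}{c_a}\sum_x\la\varphi(f)\sin e_a\varphi_x\ra^2\,dz . \label{dG}
\end{equation}
Here $\la\varphi(f)\sin e_a\varphi_x\ra=c_ae_a(Gf)_x+\la\varphi(f)R_x\ra$. Eq.~(\ref{key}) gives $\la\varphi(f)R(h)\ra^2\le C\nu\mathcal G\|h\|^2$ for all $h$, that is,
\[
\sum_x\la\varphi(f)R_x\ra^2\le C\nu\mathcal G .
\]
We also have $\|Gf\|\ge\mathcal G$, and $(s+t)^2\ge(1-\delta)s^2-t^2/\delta$ for $0<\delta<1$. The integrand in (\ref{dG}) is therefore at least
\[
(1-\delta)k_0\mathcal G^2-C\delta^{-1}\nu\mathcal G,\qquad k_0=2\sum_aw_ae_a^2c_a(0)>0 .
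\]
Thus $1/\mathcal G$ is increasing, and almost everywhere $(1/\mathcal G)'\ge(1-\delta)k_0-C\nu/(\delta\mathcal G)$. The increment of an increasing function is at least the integral of its derivative. With (\ref{intnu}) this yields
\begin{equation}
\left(1+\frac{C\eta}{\delta}\right)\frac1{\mathcal G(z)}\ge\frac1{\mathcal G(0)}+(1-\delta)zk_0 . \label{int}
\end{equation}
Note that $zk_0\ge(1-C\eta)\kappa^2$. We choose $\delta=\sqrt\eta$; if $\eta\ge1$, there is nothing to prove.

By density, (\ref{int}) extends to all $f$ with $\|f\|=1$ and $(f,vf)<\infty$. Take $|\hat f|^2$ uniform on two small balls about $\pm q$. The Lebesgue differentiation theorem then gives the lower bound in (\ref{R1}).

{\it The upper bound.} Let $W=(W_x)$ be a finite family of smooth local functions of $\varphi$, bounded together with their derivatives. Put $\partial_x=\partial/\partial\varphi_x$ and $Z_W=\sum_x(W_x\partial_xS-\partial_xW_x)$. Integration by parts gives
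\begin{equation}
\la\varphi(f)Z_W\ra=\sum_xf_x\la W_x\ra,\qquad
\la Z_W^2\ra=\Big\la(W,S''W)+\sum_{x,y}\partial_xW_y\,\partial_yW_x\Big\ra . \label{IBP}
\end{equation}
From $\la(\varphi(f)-Z_W)^2\ra\ge0$ we obtain, also in infinite volume,
\begin{equation}
(f,Gf)\ge2\sum_xf_x\la W_x\ra-\Big\la(W,S''W)+\sum_{x,y}(\partial_yW_x)^2\Big\ra . \label{CR}
\end{equation}
For a nonrandom $W=g$ the last average is at most $(g,\Gamma g)$, where $\hat\Gamma=\bar\varepsilon Q^2+\kappa^2$. The choice $f=\Gamma g$ gives $\hat G\ge1/\hat\Gamma$. This completes the proof of (\ref{R1}).

\section{Dielectric constant of the solvent for a convex action}

From now on (\ref{convex}) is assumed. We must replace both $\varepsilon_{sol}(q)$ and $\bar\varepsilon$ in (\ref{R1}) by the same constant. The definition of this constant and the treatment of the pure solvent follow the homogenization theory of [11]. We give the argument in full because we need a bound at each $q$, and not only a scaling limit.

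Let $\mathcal H$ be the Hilbert space of random vectors $X=(X_j;X'_y)$, $j=1,2,3$, $y\in\mathbb Z^3$, with the scalar product determined by
\[
[X,X]=\Big\la\sum_jX_j^2+\sum_yX_y'^2\Big\ra_{z=0}.
\]
Translations $\tau_x$ act unitarily on $\mathcal H$, shifting both the field and the index $y$. A vector $\xi\in\mathbb R^3$ is identified with $(\xi;0)$. Let $\mathsf a$ multiply $X_j$ by $V''(\nabla_j\varphi_0)$ and leave $X'$ unchanged. For a smooth local function $\chi$, bounded with its derivatives, put $\D\chi=(\tau_{\hat\jmath}\chi-\chi;\partial_y\chi)$. We define
\begin{equation}
\varepsilon_0|\xi|^2=\inf_\chi\,[\xi+\D\chi,\ \mathsf a(\xi+\D\chi)]. \label{e0}
\end{equation}
The right side is a quadratic form in $\xi$, and it is isotropic by cubic symmetry. The choice $\chi=0$ and the Cauchy--Schwarz inequality give
\begin{equation}
\la1/V''\ra^{-1}_{z=0}\le\varepsilon_0\le\la V''\ra_{z=0}. \label{W}
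\end{equation}

Condition (\ref{convex}) does not force $\varepsilon_0$ to be close to unity. For example, take $p_s=sp$ and $2\zeta_sp_s^2=1-s/(n+1)$ for $s=1,\dots,n$. Then $V''\ge1/2$, because the Fej\'er kernel is nonnegative. As $p\to0$, Eqs.~(\ref{apriori}) and (\ref{W}) give $\varepsilon_0\to V''(0)=1+n/2$.

{\it Upper bound in the presence of ions.} Fix $\delta>0$. Choose local functions $\chi^1,\chi^2,\chi^3$ such that $\sum_i\xi_i\chi^i$ attains the infimum (\ref{e0}) within $\delta|\xi|^2$ for all $\xi$. The state converges weakly as $z\to0$. For small $z$, therefore, the same expression averaged in the state with ions is at most $(\varepsilon_0+2\delta)|\xi|^2$. Subtract constants so that $\la\chi^i\ra=0$ in that state, and insert in (\ref{CR})
\[
W_x=g_x+\sum_i\nabla_ig_x\,\tau_x\chi^i .
\]
Then $\la W_x\ra=g_x$, and
\[
\nabla_jW_x=\nabla_jg_x+\sum_i\nabla_ig_x\,\tau_x(\tau_{\hat\jmath}\chi^i-\chi^i)+\sum_i\nabla_j\nabla_ig_x\,\tau_{x+\hat\jmath}\chi^i .
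\]
The terms of (\ref{CR}) which contain $V''$ and $\partial W$ add up to at most $(\varepsilon_0+3\delta)\|\nabla g\|^2+C_\delta\|\nabla\nabla g\|^2$.

The ionic part of $S''$ is the diagonal matrix $2z\sum_aw_ae_a^2\cos e_a\varphi_x$. Its entries have mean $\kappa^2$ and modulus at most $C\kappa^2$. It contributes at most $(1+\delta)\kappa^2\|g\|^2+C_\delta\kappa^2\|\nabla g\|^2$. Choosing $f=\Gamma g$ as before, with the new operator $\Gamma$, we find
\begin{equation}
\varepsilon(q,0)\le\varepsilon_0+3\delta+C_\delta(Q^2+\kappa^2)+(1+\delta)\frac{\kappa^2}{Q^2}. \label{up}
\end{equation}

{\it Lower bound for the pure solvent.} Let $z=0$. The Brascamp--Lieb inequality [16] reads $\la F;F\ra\le\lambda^{-1}\la(\partial F,v_\Lambda\partial F)\ra$. It shows that the average of a local function over a cube of side $\ell$ has variance $O(1/\ell)$. The limiting state is therefore ergodic.

Let $X^\xi$ minimize (\ref{e0}) in the closure of the vectors $\D\chi$. The flux $F^\xi=\mathsf a(\xi+X^\xi)$ is linear in $\xi$ and satisfies
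\begin{equation}
[F^\xi,\D\chi]=0,\qquad[F^\xi,\xi']=\varepsilon_0\,\xi\cdot\xi',\qquad[F^\xi,\mathsf a^{-1}F^\xi]=\varepsilon_0|\xi|^2 . \label{flux}
\end{equation}
The vector $\tilde F^i=F^{\hat\imath}-\varepsilon_0\hat\imath$ is also orthogonal to all $\D\chi$. It is orthogonal to the constants, and by ergodicity these are the only translation invariant vectors of $\mathcal H$. (In an invariant vector all $X'_y$ have equal norms, so they vanish.) By the mean ergodic theorem,
\begin{equation}
\delta_\ell\equiv\max_i\Big\|\ell^{-3}\sum_{s\in[0,\ell)^3}\tau_{-s}\tilde F^i\Big\|_{\mathcal H}\to0\qquad(\ell\to\infty).
\end{equation}

Fix $\ell\ge2$ and a finitely supported vector function $h=(h_i)$. Take a cube $\K$ which contains the $3\ell$-neighbourhood of the support of $h$. In finite volume the field in $\K$ has the density $e^{-S_\K}$, where $S_\K=\sum V+U$ and the sum runs over the bonds inside $\K$. The function $U$ is even, and it is convex by Pr\'ekopa's theorem [16]. Its derivatives of order two and higher are means and cumulants of derivatives of $V$ on the bonds leaving $\K$. By the Brascamp--Lieb inequality for the conditional measure, they are bounded uniformly in $\Lambda$ and in the field on $\K$. Hence the limiting density has the same form, with a smooth convex $U$.

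For such a density, the functions $Z_W$, formed with $S_\K$ and $W=\partial F$, $F\in C_c^\infty(\mathbb R^\K)$, are dense among the square integrable functions of mean zero [17]. Put
\[
\D W(x)=(\nabla_jW_x;\partial_yW_x),\qquad
\mathcal E(W)=\sum_x[\D W(x),\tau_x\mathsf a\tau_{-x}\D W(x)],
\]
where the sum runs over those $x$ for which $x$ and all $x+\hat\jmath$ lie in $\K$. Using (\ref{IBP}) and dropping nonnegative terms, among them $U''$, we get the Helffer--Sj\"ostrand bound [18]
\begin{equation}
\Big\la\Big(\sum_xh(x)\cdot\nabla\varphi_x\Big)^2\Big\ra\le\sup_W\Big\{2\sum_xh(x)\cdot\la\nabla W_x\ra-\mathcal E(W)\Big\}. \label{HS}
\end{equation}
We write the linear term as
\begin{equation}
\varepsilon_0\sum_xh(x)\cdot\la\nabla W_x\ra=\sum_x[\tau_xF^{h(x)},\D W(x)]-\sum_iT_i(W),\qquad
T_i(W)=\sum_xh_i(x)[\tau_x\tilde F^i,\D W(x)]. \label{split}
\end{equation}
By (\ref{flux}), the first sum on the right is at most $\sqrt{\varepsilon_0}\,\|h\|\,\mathcal E^{1/2}$ in modulus.

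To estimate $T_i$, split $W=\bar W+W'$, where $\bar W_x=\ell^{-3}\sum_{s\in[0,\ell)^3}W_{x+s}$. Near the support of $h$ we have $\sum_x\la W_x'^2\ra\le C\ell^2\mathcal E(W)$. Apply the relation $[\tilde F^i,\D\chi]=0$ to the local function $\chi=\sum_xh_i(x)\tau_{-x}W'_x$. It gives $\sum_x[\tau_x\tilde F^i,\D(h_iW')(x)]=0$. Since
\[
\D(h_iW')(x)=h_i(x)\D W'(x)+(\nabla_jh_i(x)\,W'_{x+\hat\jmath};0),
\]
it follows that $|T_i(W')|\le C\ell\|\nabla h\|\,\mathcal E^{1/2}$. In the other part we transfer the averaging to the flux:
\[
T_i(\bar W)=\sum_x\Big[\ell^{-3}\sum_sh_i(x-s)\tau_{x-s}\tilde F^i,\ \D W(x)\Big].
\]
Replacing $h_i(x-s)$ by $h_i(x)$ costs at most $C\ell\|\nabla h\|\,\mathcal E^{1/2}$. What remains is at most $C\delta_\ell\|h\|\,\mathcal E^{1/2}$.

By (\ref{split}), the right side of (\ref{HS}) therefore does not exceed $\{(\varepsilon_0^{-1/2}+C\delta_\ell)\|h\|+C\ell\|\nabla h\|\}^2$. Take $h=\nabla g$ with arbitrary $g$, and choose $\ell$ large. In the Fourier representation we obtain, for every $\delta>0$,
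\begin{equation}
\frac1{\varepsilon_{sol}(q)}\le\frac1{\varepsilon_0}+\delta+C_\delta Q^2 . \label{low}
\end{equation}

Finally, insert (\ref{low}) in the lower bound (\ref{R1}) and compare it with (\ref{up}). We have $Q^2/q^2\to1$ as $q\to0$, while $\eta$ and $\kappa$ tend to zero with $z$. Both bounds then equal $\varepsilon_0+\kappa^2/q^2$ up to an arbitrarily small relative error, whatever the ratio $q/\kappa$. At $z=0$, Eqs.~(\ref{up}) and (\ref{low}) give $\varepsilon_{sol}(q)\to\varepsilon_0$ directly. This proves (\ref{R2}).

\end{document}
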